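\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\N}{\mathbb N}

\title{Characterizing measure algebras\\ without assuming weak distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jech proved that a Boolean $\sigma$-algebra is a measure algebra if and only if it is weakly distributive and uniformly concentrated. We show that uniform concentration alone suffices. This follows from a converse to the Borel--Cantelli lemma that holds in every Boolean $\sigma$-algebra. We also give a combinatorial criterion for the existence of a countably additive probability, assuming neither a chain condition nor a distributive law, and we characterize measure algebras by a game in which one piece of a finite partition is discarded in each round. The proofs use a stronger form of the Kalton--Roberts lemma, with the optimal number of pieces and a constant that is optimal up to a factor of two.
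\end{abstract}

\section{Introduction}

Boolean algebras have $0\ne1$, and $\N=\{1,2,\dots\}$. We write $B^+=B\setminus\{0\}$ and $B|b=\{a\in B:a\le b\}$. An \emph{antichain} is a set of pairwise disjoint nonzero elements, and a \emph{partition} is a maximal antichain. The algebra is \emph{ccc} if every antichain is countable. It is \emph{weakly distributive} if, given a sequence of partitions, every nonzero element lies above a nonzero element that meets only finitely many members of each partition.

A \emph{$\sigma$-algebra} is a Boolean algebra in which countable sets have suprema. We put $\limsup a_n=\bigwedge_N\bigvee_{n\ge N}a_n$, and $\lim a_n=0$ means $\limsup a_n=0$. A \emph{probability} is a countably additive $\mu:B\to[0,1]$ with $\mu(1)=1$; it may vanish on nonzero elements. A \emph{measure algebra} is a $\sigma$-algebra with a strictly positive probability. A \emph{continuous submeasure} is a monotone subadditive $m:B\to[0,\infty)$ with $m(0)=0$ such that $m(b_n)\to0$ whenever $b_n\downarrow0$. A \emph{Maharam algebra} is a $\sigma$-algebra with a strictly positive continuous submeasure.

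\subsection{Previous results}

Von Neumann asked whether every weakly distributive ccc $\sigma$-algebra is a measure algebra. Talagrand \cite{Tal} refuted this by constructing a Maharam algebra that carries no probability. Kelley \cite{Ke} characterized measure algebras by weak distributivity together with a condition on intersection numbers. Building on work of Balcar, Jech and Paz\'ak \cite{BJP}, Todorcevic \cite{To} characterized Maharam algebras by weak distributivity together with a chain condition.

Jech \cite{J1} considered the following conditions on sets $C_n\subseteq B^+$, $n\in\N$.
\begin{itemize}
\item[(i)] For every $n$ there is $K(n)\in\N$ such that every antichain in $C_n$ has at most $K(n)$ elements.
\item[(ii)] If $a_n\notin C_n$ for every $n$, then $\lim a_n=0$.
\end{itemize}
His main theorem states that a $\sigma$-algebra $B$ is a measure algebra if and only if $B$ \emph{is weakly distributive} and $B^+$ is the union of sets $C_n$ satisfying (i) and (ii). He also showed that weak distributivity can be exchanged for a third condition:
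\begin{itemize}
\item[(iii)] No $C_n$ contains a sequence converging to $0$.
\end{itemize}
He calls $B$ \emph{uniformly concentrated} if one can choose $F(A)\in A$, for every nonempty finite antichain $A$, so that $\lim F(A_n)=0$ whenever $|A_n|\ge2^n$ for all $n$. In these terms, measure algebras are the weakly distributive, uniformly concentrated $\sigma$-algebras. These are the strongest results of this kind known to me. The later accounts \cite{J2,J3,J4} retain the distributivity hypothesis.

There are also characterizations by games. Fremlin showed that a ccc $\sigma$-algebra satisfying a strategic form of weak distributivity is a Maharam algebra (see \cite[\S4]{J1}). Jech \cite[\S4]{J1} showed that a complete algebra $B$ is a measure algebra if and only if player II has a winning strategy in the following game. In round $n$, player I plays a $B$-name $\dot f(n)$ for a natural number, and II answers with a natural number $g(n)$. Player II wins if it is forced that, for almost all $n$,
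\begin{equation}\label{jechgame}
\dot f(n)<g(n)\qquad\text{and}\qquad \dot f(n)\not\equiv g(n)\pmod{2^n}.
\end{equation}
The first clause expresses weak distributivity.

\subsection{New results}

We delete weak distributivity from Jech's theorem and put nothing in its place. We also determine all the sequences that satisfy (i) and (ii).

\begin{theorem}\label{main}
For a $\sigma$-algebra $B$ the following are equivalent.
\begin{itemize}
\item[(a)] $B$ is a measure algebra.
\item[(b)] There are sets $C_n\subseteq B^+$ satisfying {\rm(i)} and {\rm(ii)}.
\item[(c)] $B$ is uniformly concentrated.
\end{itemize}
Moreover, a sequence $(C_n)$ satisfying {\rm(i)} satisfies {\rm(ii)} if and only if there is a strictly positive probability $\mu$ on $B$ with
\begin{equation}\label{sum}
\sum_{n}\sup\{\mu(a):a\notin C_n\}<\infty .
\end{equation}
\end{theorem}

This follows from a dichotomy that holds in every $\sigma$-algebra.

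\begin{theorem}\label{dich}
Let $B$ be a $\sigma$-algebra, and let the sets $C_n\subseteq B^+$ satisfy {\rm(i)}. Exactly one of the following holds.
\begin{itemize}
\item[(a)] There are $a_n\notin C_n$ with $\limsup a_n=1$.
\item[(b)] Some probability $\mu$ on $B$ satisfies \eqref{sum}.
\end{itemize}
\end{theorem}

To obtain a probability, convergence can be weakened to failure to cover, and the bound in (i) is needed for only two values of $n$.

\begin{theorem}\label{exist}
For a $\sigma$-algebra $B$ the following are equivalent.
\begin{itemize}
\item[(a)] $B$ carries a probability.
\item[(b)] One can choose $F(A)\in A$, for every finite partition $A$, so that $\bigvee_nF(A_n)\ne1$ whenever $|A_n|\ge2^{n+1}$ for all $n$.
\item[(c)] There are sets $C_n\subseteq B^+$ without infinite antichains, at least two of which have antichains of bounded size, such that $\bigvee_na_n\ne1$ whenever $a_n\notin C_n$ for all $n$.
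\end{itemize}
If ``two'' is replaced by ``one'' or ``zero'', then {\rm(c)} becomes equivalent to the existence of a nonzero continuous submeasure on $B$, which is strictly weaker than {\rm(a)}.
\end{theorem}

The choices may even depend on the past. In round $n$ of the \emph{discarding game} on $B$, Chooser names $k_n\in\N$, Cutter splits $1$ into $k_n$ pairwise disjoint pieces (zero pieces are allowed), and Chooser discards one piece $a_n$. Both players see all earlier moves.

\begin{theorem}\label{game}
\leavevmode
\begin{itemize}
\item[(a)] A complete Boolean algebra is a measure algebra if and only if Chooser has a strategy guaranteeing $\lim a_n=0$.
\item[(b)] A $\sigma$-algebra with no antichain of size $2^{\aleph_0}$ carries a probability if and only if Chooser has a strategy guaranteeing $\bigvee_na_n\ne1$.
\item[(c)] A $\sigma$-algebra is a measure algebra if and only if it is ccc and, for each $b\ne0$, Chooser has a strategy guaranteeing $b\not\le\bigvee_na_n$.
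\end{itemize}
\end{theorem}

In (a) one may fix $k_n=2^n$, so the first clause of \eqref{jechgame} can be deleted. Completeness is needed in (a), and the cardinal in (b) is optimal (Remark~\ref{sharp}).

The finite combinatorics behind these theorems is the following.

\begin{theorem}\label{two}
Let $B$ be a Boolean algebra, let $K\in\N$, and suppose that every antichain in $C\subseteq B^+$ has at most $K$ elements. There is a finitely additive $\nu:B\to[0,1]$ with $\nu(1)=1$ such that every $c$ with $\nu(c)<1/(2K)$ is the join of two disjoint elements of $B\setminus C$.
\end{theorem}

The method of Kalton and Roberts \cite{KR}, as worked out in \cite{J2,J3}, gives this with three pieces and the constant $1/(30K^2)$.

\subsection{Results quoted}

Theorems \ref{main}, \ref{dich} and \ref{two} use only the first of the following results.
\begin{itemize}
\item \emph{Kelley} \cite{Ke}. Let $D\subseteq B^+$ and $\kappa>0$. Suppose that for all $c_1,\dots,c_m\in D$, repetitions allowed, there is $I\subseteq\{1,\dots,m\}$ with $|I|\ge\kappa m$ and $\bigwedge_{i\in I}c_i\neq0$. Then some finitely additive $\nu:B\to[0,1]$ with $\nu(1)=1$ satisfies $\nu\ge\kappa$ on $D$.
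\item \emph{Todorcevic} \cite{To}. A weakly distributive complete Boolean algebra $B$ is a Maharam algebra if $B^+$ is a countable union of sets without infinite antichains.
\item \emph{Talagrand} \cite[Theorem 1.2]{Tal}. Some Maharam algebra carries no probability.
\item \emph{Ulam} \cite{Ul}. No probability on $\mathcal P(\omega_1)$ vanishes on all singletons.
\end{itemize}

\section{Splitting into two pieces}

As in \cite{KR}, we split elements using injective choice functions and then count. We replace the concentrator used there by a labelled graph in which each element occurs as a label many times. The graph is obtained by Erd\H os's deletion method.

\begin{proof}[Proof of Theorem \ref{two}]
Let $D\subseteq B^+$ consist of the elements that are not the join of two disjoint elements of $B\setminus C$. We verify Kelley's condition with $\kappa=1/(2K)$.

Let $c_1,\dots,c_m\in D$, and let $P$ be the set of atoms of the finite subalgebra they generate. For $p\in P$ put $I(p)=\{i:p\le c_i\}$, and let $\delta=\max_p|I(p)|/m$. Suppose, for a contradiction, that $\delta<1/(2K)$. Fix a real $d>2K$ with $d\delta<1$.

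For an integer $N>d$, take a random graph on $N$ vertices whose edges are present independently with probability $d/N$. Give each edge an independent uniform label from $\{1,\dots,m\}$. Call a cycle \emph{bad} if all its labels lie in a single set $I(p)$. The expected number of bad cycles is at most
\[
|P|\sum_{\ell\ge3}N^\ell\Bigl(\frac{d\delta}{N}\Bigr)^{\ell}\le\frac{|P|}{1-d\delta},
\]
which does not depend on $N$. The expected number of edges is $d(N-1)/2$. So for large $N$ there is an outcome in which the number of edges minus the number of bad cycles exceeds $KN$. Deleting an edge from each bad cycle gives a labelled graph with more than $KN$ edges and no bad cycle.

For each $p\in P$, the edges with labels in $I(p)$ form a forest. Root each of its components, and let $h_p(e)$ be the endpoint of the edge $e$ that is farther from the root. The map $h_p$ is injective. For an edge $e$ with label $i$ and an endpoint $v$ of $e$, put
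\[
a_{e,v}=\bigvee\{p\in P:\ p\le c_i,\ h_p(e)=v\}.
\]
If $e=\{u,v\}$, then $c_i$ is the disjoint join of $a_{e,u}$ and $a_{e,v}$, so one of these lies in $C$. Hence more than $KN$ pairs $(e,v)$ have $a_{e,v}\in C$.

On the other hand, for fixed $v$ the elements $a_{e,v}$ are pairwise disjoint, because each $h_p$ is injective. So each vertex occurs in at most $K$ such pairs. This is a contradiction.
\end{proof}

\begin{remark}
The constant $1/(2K)$ cannot be replaced by anything larger than $1/K$: take $B=\mathcal P(\{1,\dots,K\})$ and $C=B^+$. Two pieces cannot be replaced by one, whatever the positive constant. Otherwise every algebra with $B^+=\bigcup_nC_n$ satisfying (i) would have a strictly positive finitely additive measure, and Gaifman \cite{Ga} showed that this is false.
\end{remark}

\section{The covering lemma}

From now on $B$ is a $\sigma$-algebra. Let $U\subseteq B$ be downward closed, with $0\in U$. Call $U$ \emph{large} if the antichains in $B\setminus U$ have bounded finite size, and \emph{weakly large} if they are all finite. The intersection of two large sets is large. If $U$ is large in $B$, then $U\cap(B|b)$ is large in $B|b$.

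Given sets $C_n\subseteq B^+$, we write
\[
U_n=\{u\in B:\ u\le a\text{ for some }a\notin C_n\}.
\]
If the antichains in $C_n$ have bounded size, then $U_n$ is large; if they are finite, then $U_n$ is weakly large. In (ii), in \eqref{sum} and in Theorems \ref{dich} and \ref{exist}, replacing ``$\notin C_n$'' by ``$\in U_n$'' gives equivalent conditions.

A \emph{decomposition} of $z$ is a sequence $(w_j)_{j\in\N}$ of pairwise disjoint elements, possibly zero, with join $z$. Its \emph{heads} are the elements $w_1\vee\dots\vee w_L$. We shall cover a head using two large sets, and the remaining tail using the others.

\begin{lemma}[Heads]\label{heads}
For each large $U$ there is a countably additive $\lambda_U:B\to[0,1]$, possibly zero, with the following property. If $\lambda_U(z)=0$, then $z$ has a decomposition each of whose heads is the join of two elements of $U$.
\end{lemma}

\begin{proof}
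Take $K$ and $\nu$ as in Theorem \ref{two} for $C=B\setminus U$. Let $\lambda_U$ be the countably additive part of $\nu$ in the sense of Yosida and Hewitt \cite{YH}:
\[
\lambda_U(z)=\inf\Bigl\{\sum_j\nu(w_j):\ (w_j)\text{ is a decomposition of }z\Bigr\}\le\nu(z).
\]
To check countable additivity, let $(z_i)$ be a decomposition of $z$. Combining nearly optimal decompositions of the $z_i$ gives $\lambda_U(z)\le\sum_i\lambda_U(z_i)$. Conversely, every decomposition $(w_j)$ of $z$ satisfies
\[
\sum_j\nu(w_j)\ge\sum_i\sum_j\nu(w_j\wedge z_i)\ge\sum_i\lambda_U(z_i).
\]
If $\lambda_U(z)=0$, choose a decomposition with $\sum_j\nu(w_j)<1/(2K)$. Theorem \ref{two} applies to each of its heads.
\end{proof}

\begin{lemma}[Tails]\label{tails}
Let $(w_j)$ be a sequence of pairwise disjoint elements.
\begin{itemize}
\item[(a)] If $U$ is weakly large, then for every sufficiently large $h$ we have $\bigvee_{h\le j<L}w_j\in U$ for all $L\ge h$.
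\item[(b)] If $V_1,V_2,\dots$ are weakly large, then there are $h$ and $v_i\in V_i$ with $\bigvee_iv_i=\bigvee_{j\ge h}w_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is an observation from \cite{J1}. If it failed, there would be infinitely many disjoint intervals whose joins lie outside $U$. These joins would form an infinite antichain.

For (b), choose $h_1<h_2<\cdots$ so that $h_i$ satisfies (a) for $V_i$. Put $v_i=\bigvee_{h_i\le j<h_{i+1}}w_j$ and $h=h_1$.
\end{proof}

\begin{lemma}[Covering]\label{cover}
Let $V_1,V_2$ be large, and let $V_3,V_4,\dots$ be weakly large. If $\lambda_{V_1\cap V_2}(z)=0$, then there are $v_i\in V_i$ with $\bigvee_iv_i=z$.
\end{lemma}

\begin{proof}
Take a decomposition $(w_j)$ of $z$ given by Lemma \ref{heads} for $V_1\cap V_2$. By Lemma \ref{tails}(b), there are $h$ and $v_i\in V_i$ $(i\ge3)$ with $\bigvee_{i\ge3}v_i=\bigvee_{j\ge h}w_j$. The remainder $\bigvee_{j<h}w_j$ equals $v_1\vee v_2$ for some $v_1,v_2\in V_1\cap V_2$.
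\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{dich}}

\begin{proof}[Proof of Theorem \ref{dich}]
The alternatives exclude each other by the Borel--Cantelli lemma. Assume that (b) fails. Define a finite countably additive measure, possibly zero, by
\[
\lambda=\sum_{m<n}2^{-m-n}\lambda_{U_m\cap U_n}.
\]

\emph{Claim. For every $N$ there are $a_n\in U_n$ $(n\ge N)$ with $\lambda\bigl(-\bigvee_{n\ge N}a_n\bigr)=0$.}

We use a greedy exhaustion, of the kind familiar from Nikishin's factorization theorem. Put $r_N=1$. Given $r_n$, choose $a_n\in U_n$ with
\[
\lambda(a_n\wedge r_n)\ge\sup_{a\in U_n}\lambda(a\wedge r_n)-2^{-n},
\]
and put $r_{n+1}=r_n\setminus a_n$. Let $r=\bigwedge_{n\ge N}r_n=-\bigvee_{n\ge N}a_n$. The elements $a_n\wedge r_n$ are pairwise disjoint, so
\[
\sum_{n\ge N}\sup_{a\in U_n}\lambda(a\wedge r)\le\sum_{n\ge N}\bigl(\lambda(a_n\wedge r_n)+2^{-n}\bigr)\le\lambda(1)+1 .
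\]
If $\lambda(r)>0$, then $\mu(a)=\lambda(a\wedge r)/\lambda(r)$ would witness (b). This proves the claim.

By the claim and countable additivity, we can choose successive finite intervals $J_1,J_2,\dots$ of $\N$, with a gap after each one, and elements $a_n\in U_n$ for $n\in J=\bigcup_kJ_k$, such that
\[
\lambda\Bigl(-\bigvee_{n\in J_k}a_n\Bigr)<2^{-k}\qquad(k\in\N).
\]
Then $z=-\limsup_{n\in J}a_n$ satisfies $\lambda(z)=0$. Hence $\lambda_{U_m\cap U_n}(z)=0$ for all $m<n$.

Split $\N\setminus J$ into infinitely many infinite sets $X_1,X_2,\dots$. For each $k$, Lemma \ref{cover} gives $a_n\in U_n$ $(n\in X_k)$ with $\bigvee_{n\in X_k}a_n=z$. Every final segment of $\N$ contains some $X_k$. Thus the whole sequence has $\limsup_na_n\ge z\vee(-z)=1$, which gives (a).
\end{proof}

To pass to strictly positive probabilities we need a standard fact.

\begin{lemma}\label{support}
Let $B$ be a ccc $\sigma$-algebra. Let $\mathcal M$ be a family of probabilities such that each $b\ne0$ has $\mu(b)>0$ for some $\mu\in\mathcal M$. Then a countable subfamily has the same property. In particular, $B$ is a measure algebra.
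\end{lemma}

\begin{proof}
For $\mu\in\mathcal M$, the join of an antichain that is maximal among antichains of $\mu$-null elements is the largest $\mu$-null element. Let $s_\mu$ be its complement. Then $\mu$ is strictly positive below $s_\mu$, and every $b\ne0$ meets some $s_\mu$. So there is a partition each of whose members lies below some $s_\mu$. This partition is countable, and we select one $\mu$ for each member. Any convex combination of the selected probabilities with positive coefficients is strictly positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove the last assertion. If a strictly positive probability satisfies \eqref{sum}, then (ii) follows from the Borel--Cantelli lemma.

Conversely, assume (i) and (ii). Applying (ii) to constant sequences gives $B^+=\bigcup_nC_n$, so $B$ is ccc. Write $S(\mu)=\sum_n\sup_{a\in U_n}\mu(a)$. For $b\ne0$, apply Theorem \ref{dich} in $B|b$ to the sets $(B|b)\setminus U_n$. Its first alternative fails by (ii), so the second gives a probability $\mu'$ on $B|b$. Put $\mu_b(a)=\mu'(a\wedge b)$. Then $\mu_b(b)=1$, and $S(\mu_b)<\infty$ because each $U_n$ is downward closed.

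By Lemma \ref{support}, there are probabilities $\mu_1,\mu_2,\dots$ with $S(\mu_j)<\infty$ that have no common nonzero null element. The normalization of
\[
\sum_j\frac{2^{-j}}{1+S(\mu_j)}\,\mu_j
\]
is strictly positive and satisfies \eqref{sum}. This proves the last assertion, and with it (b)$\Rightarrow$(a).

The other implications are as in \cite{J1}. For (a)$\Rightarrow$(c), let $F(A)$ be a member of $A$ of least measure. For (c)$\Rightarrow$(b) with $B$ infinite, let $C_n$ consist of the nonzero elements that are not of the form $F(A)$ with $|A|\ge2^n$. Antichains in $C_n$ have fewer than $2^n$ elements, and (ii) holds. If $B$ is finite, take $C_n=B^+$.
\end{proof}

We can now also determine the possible bounds in (i).

\begin{corollary}
Let $B$ be an atomless $\sigma$-algebra, and let $K(n)\in\N$ be given. There are sets $C_n$ satisfying {\rm(i)} with these bounds and {\rm(ii)} if and only if $B$ is a measure algebra and $\sum_n1/K(n)<\infty$.
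\end{corollary}

\begin{proof}
Given such sets, take $\mu$ from Theorem \ref{main}. Since $\mu$ is atomless, there is a partition into $K(n)+1$ pieces of equal measure. One piece lies outside $C_n$, so \eqref{sum} gives $\sum_n1/(K(n)+1)<\infty$. Conversely, take a strictly positive probability $\mu$ and put $C_n=\{a:\mu(a)\ge1/K(n)\}$.
\end{proof}

\section{Proof of Theorem \ref{exist}}

All the conditions hold when $B$ is finite, so assume that $B$ is infinite.

\medskip\noindent
(a)$\Rightarrow$(b). Let $F(A)$ be a piece of least measure. Then $\bigvee_nF(A_n)$ has measure at most $1/2$.

\medskip\noindent
(b)$\Rightarrow$(c). Let $C_n$ consist of the elements that lie below no $F(A)$ with $|A|\ge2^{n+1}$. An antichain of size $2^{n+1}$ becomes a partition after one member is enlarged, so it has a member outside $C_n$. These sets witness (c).

\medskip\noindent
(c)$\Rightarrow$(a). After reindexing, $U_1$ and $U_2$ are large. Lemma \ref{cover} shows that $\lambda_{U_1\cap U_2}(1)>0$. Normalize this measure.

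\medskip\noindent
\emph{From a submeasure to {\rm(c)} with one bounded set.} Let $m$ be a continuous submeasure with $m(1)=1$. It is countably subadditive, and it tends to $0$ along disjoint sequences. Put
\[
C_1=\{a:m(-a)<1/2\},\qquad C_n=\{a:m(a)\ge2^{-n-1}\}\quad(n\ge2).
\]
No two members of $C_1$ are disjoint, and no $C_n$ contains an infinite antichain. If $a_n\notin C_n$ for all $n$, then $m(\bigvee_{n\ge2}a_n)\le1/4<m(-a_1)$. Hence $\bigvee_na_n\ne1$.

\medskip\noindent
\emph{From {\rm(c)} with no boundedness to a submeasure.} Now the sets $U_n$ are only weakly large. Say that an infinite $X\subseteq\N$ \emph{covers} $b$ if $b\le\bigvee_{n\in X}a_n$ for some $a_n\in U_n$. Imitating the definition of strong measure zero, let
\[
\mathcal I=\{b\in B:\text{ every infinite }X\subseteq\N\text{ covers }b\}.
\]
An infinite set splits into infinitely many infinite sets, so $\mathcal I$ is a $\sigma$-ideal. By hypothesis $1\notin\mathcal I$. Let $Q=B/\mathcal I$, and let $\bar U_n$ be the image of $U_n$ in $Q$.

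Suppose that $[b]\in\bar U_n$ for all $n$. Given an infinite $X$, choose $n\in X$ and $u\in U_n$ with $b\setminus u\in\mathcal I$. Then $X\setminus\{n\}$ covers $b\setminus u$, so $X$ covers $b$. Thus $[b]=0$. It follows that $Q^+=\bigcup_n(Q\setminus\bar U_n)$. Disjoint sequences in $Q$ lift to disjoint sequences in $B$, so no set $Q\setminus\bar U_n$ contains an infinite antichain. In particular $Q$ is a ccc $\sigma$-algebra, and therefore complete.

Suppose that $Q$ is not weakly distributive. Lifting a counterexample, we get $b\notin\mathcal I$ and decompositions $(w^i_j)_j$ of $1$ in $B$, for $i\in\N$, such that
\begin{equation}\label{notwd}
b\wedge\bigwedge_i\bigvee_{j<h_i}w^i_j\in\mathcal I\qquad\text{for every sequence }(h_i).
\end{equation}
Split any given infinite $X$ into infinite sets $X_0,X_1,\dots$. By Lemma \ref{tails}(b), for each $i\ge1$ there is $h_i$ such that $X_i$ covers $\bigvee_{j\ge h_i}w^i_j$. By \eqref{notwd}, $X_0$ covers the rest of $b$. Hence $b\in\mathcal I$, a contradiction.

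By Todorcevic's theorem, $Q$ is a Maharam algebra. Its submeasure pulls back to a nonzero continuous submeasure on $B$. Finally, Talagrand's algebra has such a submeasure and no probability. \qed

\begin{corollary}
A $\sigma$-algebra $B$ is a Maharam algebra if and only if there are sets $C_n\subseteq B^+$ without infinite antichains that satisfy {\rm(ii)}.
\end{corollary}

\begin{proof}
For necessity take $C_n=\{a:m(a)\ge2^{-n}\}$. For sufficiency use the ideal $\mathcal I$ above. If $b\in\mathcal I$, then covering $b$ with each of infinitely many disjoint index sets gives $a_n\in U_n$ with $b\le\limsup a_n=0$. So $\mathcal I=\{0\}$ and $B\cong Q$.
\end{proof}

Theorem \ref{exist} assumes no chain condition, so it also applies to the measure problem of Banach and Ulam.

\begin{corollary}
Let $X$ be an uncountable set. There is a probability on $\mathcal P(X)$ vanishing on singletons if and only if one can choose a piece $F(A)$ of each finite partition $A$ of $X$ so that $X\setminus\bigcup_nF(A_n)$ is uncountable whenever $|A_n|\ge2^{n+1}$ for all $n$.
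\end{corollary}

\begin{proof}
Given the probability, choose a piece of least measure. Given $F$, apply Theorem \ref{exist} to $\mathcal P(X)$ modulo the countable sets, lifting each finite partition of the quotient to a partition of $X$.
\end{proof}

\section{The discarding game}

Suppose that a large set $U_s$ is assigned to each finite sequence $s$ of elements of $B$. A finite or infinite sequence $(a_n)$ is \emph{legal} if $a_n\in U_{(a_1,\dots,a_{n-1})}$ for each of its indices $n$.

\begin{lemma}\label{tree}
For every strategy of Chooser there is such an assignment with the following property. For each infinite legal sequence $(a_n)$, some play following the strategy has discards $a'_n\ge a_n$ for all $n$.
\end{lemma}

\begin{proof}
We recursively attach a partial play $\pi_s$ to each finite legal $s$, starting with the empty play. Given $\pi_s$, let $k$ be the number that the strategy names next. Let $U_s$ be the downward closure of the set of its discards in reply to all possible moves of Cutter. Any $k$ disjoint elements can be enlarged to a splitting of $1$, so one of them is in $U_s$. Thus $U_s$ is large. For $a\in U_s$, obtain $\pi_{s^\frown a}$ by adding a round whose discard lies above $a$. For sequences $s$ that are not legal, put $U_s=B$.
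\end{proof}

The proof of Lemma \ref{tails}(b) needs to know $V_{i+1}$ before it chooses $v_i$, which is impossible in a single play. We therefore run many plays at once and let them cover each other's gaps. Building a binary tree of plays against a strategy is a standard device for cut-and-choose games; the work here lies in the scheduling.

\begin{proposition}\label{four}
Suppose that the $\sigma$-algebra $B$ carries no probability. For every assignment $s\mapsto U_s$ of large sets there are infinite legal sequences $(a^x_n)_n$, for $x\in\{0,1\}^\N$, such that
\[
\bigvee_{j=1}^4\limsup_na^{x_j}_n=1\qquad\text{whenever }x_1,x_2,x_3,x_4\text{ are distinct.}
\]
\end{proposition}

\begin{proof}
\emph{Preparation.} For finite sequences $s,t$ we have $\lambda_{U_s\cap U_t}=0$. By Lemma \ref{heads}, fix a decomposition $W(s,t)$ of $1$, and for each of its heads fix two elements of $U_s\cap U_t$ whose join is that head. Closing off in $\omega$ steps gives a countable subalgebra $A$ with the following property: whenever $s,t$ are finite sequences from $A$, the terms of $W(s,t)$ and all these fixed elements belong to $A$. List the decompositions $W(s,t)$, for $s,t$ from $A$, as $W^i=(w^i_l)_{l\in\N}$, $i\in\N$.

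For $p\in\N$ and $1\le N\le h\le L$ define
\[
e_p=\bigvee\{w^1_{l_1}\wedge\dots\wedge w^i_{l_i}:\ i\ge1,\ l_1+\dots+l_i=p\},
\qquad
d(N,h,L)=\bigvee_{h\le p<L}e_p\ \setminus\bigvee_{N\le p<h}e_p .
\]
All these joins are finite, so these elements lie in $A$. Apply Lemma \ref{tails}(a) to the disjoint sequence $e_p\setminus\bigvee_{N\le q<p}e_q$, $p\ge N$. It shows that for each large $U$ and each $N$ there is $h>N$ with
\begin{equation}\label{window}
d(N,h,L)\in U\quad\text{for all }L\ge h.
\end{equation}

\emph{Construction.} We proceed through levels $m=2,3,\dots$. At level $m$ each node $u\in\{0,1\}^m$ carries a finite legal sequence $s_u$ from $A$, and is either open or closed. We also keep an integer clock $L$. Initially $L=1$, all sequences are empty and all nodes are closed. There are two basic operations.
\begin{itemize}
\item To \emph{open} a closed node $u$, put $N_u=L$, choose $h_u>N_u$ satisfying \eqref{window} for $U_{s_u}$ and $N_u$, and advance the clock to $h_u$. The interval $[N_u,h_u)$ is the \emph{tick} of this opening.
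\item To \emph{close} an open node $u$, append $d(N_u,h_u,L)$ to $s_u$, where $L$ is the current clock value.
\end{itemize}
The sequence $s_u$ will never change while $u$ is open, so closing preserves legality. The clock moves only at openings, so the ticks are consecutive nonempty intervals.

A \emph{sweep with resting set $T$} visits the nodes of the current level one at a time. At $u$, it closes $u$ if $u$ is open, and then opens $u$ unless $u\in T$. After the sweep the closed nodes are exactly those in $T$, and every open node was opened during that sweep.

Begin with one sweep with empty resting set. At level $m$, carry out the following \emph{task} for each two-element set $T=\{u,v\}\subseteq\{0,1\}^m$ in turn.
\begin{enumerate}
\item Make a sweep with resting set $T$. Then choose $i$ with $W^i=W(s_u,s_v)$.
\item Make $i$ further sweeps with resting set $T$. These do not change $s_u$ or $s_v$.
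\item With $L$ the current clock value, write $w^i_1\vee\dots\vee w^i_L=c\vee c'$, where $c,c'\in A\cap U_{s_u}\cap U_{s_v}$. Append $c$ to $s_u$ and $c'$ to $s_v$.
\item Make a sweep with empty resting set.
\end{enumerate}
When all tasks of the level are done, replace each node by its two successors. Both inherit its sequence, its open status and its numbers $N_u,h_u$.

Every task lengthens every sequence. So each branch $x\in\{0,1\}^\N$ determines an infinite legal sequence $(a^x_n)_n$. The ticks partition $\N$. After the initial sweep, \emph{at most three nodes are closed at any moment}: the two nodes of the current task and the node being visited.

\emph{Verification.} Suppose the conclusion fails for distinct $x_1,\dots,x_4$. Then there are $b\ne0$ and $n_0$ such that $b\wedge a^{x_j}_n=0$ for all $j\le4$ and $n\ge n_0$. Each $W^i$ has join $1$, so we can recursively choose $l_1,l_2,\dots$ with $b\wedge w^1_{l_1}\wedge\dots\wedge w^i_{l_i}\ne0$ for all $i$. Let $\xi$ be an ultrafilter containing all these elements, and put
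\[
X=\{l_1,\ l_1+l_2,\ l_1+l_2+l_3,\ \dots\}.
\]
Then $e_p\in\xi$ if and only if $p\in X$. Consequently
\begin{equation}\label{member}
d(N,h,L)\in\xi\iff X\text{ misses }[N,h)\text{ and meets }[h,L).
\end{equation}

Fix a level $m_0>2$ at whose beginning the four branches pass through distinct nodes with sequences of length at least $n_0$. From then on, no element appended along these branches belongs to $\xi$. Call the sweeps at levels $m\ge m_0$ \emph{late}. Say that $X$ \emph{meets} a sweep if it meets one of its ticks.

We claim that if $X$ meets a late sweep, then it meets the preceding sweep. Let $p$ be the least element of $X$ in the ticks of the given sweep. Consider the moment just before the opening whose tick contains $p$. At most three nodes are closed, so the node $u$ on one of our four branches is open. Its interval $[N_u,h_u)$ is an earlier tick, belonging either to this sweep or to the preceding one. In particular $h_u\le p$. The next closing along this branch takes place at a clock value $L>p$ and appends $d(N_u,h_u,L)$. This element is not in $\xi$, although $p\in X\cap[h_u,L)$. By \eqref{member}, $X$ meets $[N_u,h_u)$. By the minimality of $p$, this tick belongs to the preceding sweep. The claim follows.

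Since $X$ is infinite, it meets infinitely many sweeps. By the claim it meets every late sweep. Now consider the task at level $m_0$ for the nodes on $x_1$ and $x_2$. The set $X$ meets each of the $i$ sweeps in step 2. It therefore has at least $i$ elements below the clock value $L$ of step 3, so $l_i\le l_1+\dots+l_i<L$. Hence $c\vee c'\ge w^i_{l_i}\in\xi$, and one of $c,c'$ belongs to $\xi$. But these elements are appended along $x_1$ and $x_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{game}]
Given a probability $\mu$, let Chooser name $k_n=2^{n+1}$ and discard a piece of least measure. Then $\sum_n\mu(a_n)\le1/2$. This proves necessity in all three parts, using a strictly positive $\mu$ in (a) and a $\mu$ with $\mu(b)=1$ in (c). In (a), the choice $k_n=2^n$ works equally well. We turn to sufficiency.

(b) Suppose that Chooser can guarantee $\bigvee_na_n\ne1$, but $B$ carries no probability. Apply Lemma \ref{tree} and Proposition \ref{four}, and put $r_x=-\bigvee_na^x_n$. Each $r_x$ is nonzero, and any four with distinct indices have meet $0$. For each $x$, choose a finite set $E_x\ni x$ that is maximal subject to $\bigwedge_{y\in E_x}r_y\ne0$. Since $|E_x|\le3$, there are $2^{\aleph_0}$ distinct sets $E_x$. By maximality, distinct sets give disjoint meets. So $B$ has an antichain of size $2^{\aleph_0}$.

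(c) A strategy guaranteeing $b\not\le\bigvee_na_n$ induces a strategy on $B|b$ guaranteeing $\bigvee_na_n\ne b$: add $-b$ to the first piece of each splitting of $b$ and consult the given strategy. By (b), each $B|b$ with $b\neq0$ carries a probability. Now apply Lemma \ref{support}.

(a) By Lemma \ref{tree} and Proposition \ref{four}, every $\sigma$-algebra on which Chooser can guarantee $\lim a_n=0$ carries a probability. The existence of such a strategy passes to $\sigma$-subalgebras. It also passes to quotients by proper $\sigma$-ideals, since splittings can be lifted and the quotient map preserves $\limsup$.

If the complete algebra $B$ were not ccc, it would have a partition of size $\aleph_1$, and hence a $\sigma$-subalgebra isomorphic to $\mathcal P(\omega_1)$. Then $\mathcal P(\omega_1)$ modulo the countable sets would carry a probability, contrary to Ulam's theorem. So $B$ is ccc. Each $B|b$ with $b\ne0$ is a quotient of $B$ by a proper $\sigma$-ideal, and so carries a probability. Lemma \ref{support} finishes the proof.
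\end{proof}

\begin{remark}\label{sharp}
\emph{Completeness is needed in Theorem \ref{game}(a).} Consider the $\sigma$-algebra of countable and cocountable subsets of $\omega_1$, which is not ccc. Chooser discards only countable sets and enumerates each of them. In round $n$ she protects the first $n$ points of each earlier discard, names $k_n=n^2+2$, and discards a countable piece containing no protected point. Every point is discarded only finitely often, so $\lim a_n=0$.

\emph{The cardinal in Theorem \ref{game}(b) is optimal.} Let $B$ be the completion of the poset of countable partial functions from $\omega_1$ to $\omega_1$. Its antichains have size at most $2^{\aleph_0}$. Chooser guarantees $\bigvee_na_n\neq1$ by always naming $2$, extending her current condition to one that lies below a piece, and discarding the other piece. The union of her conditions is a condition disjoint from every discard.

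Suppose that $\mu$ is a probability on this $B$. For each $\alpha<\omega_1$ the conditions $\{(\alpha,\beta)\}$, $\beta<\omega_1$, are pairwise disjoint, so one of them, say $q_\alpha$, is null. Every condition is compatible with some $q_\alpha$, so $\bigvee_\alpha q_\alpha=1$. Disjointifying the $q_\alpha$ gives a probability on $\mathcal P(\omega_1)$ that vanishes on singletons, contrary to Ulam's theorem.
\end{remark}

\end{document}
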